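\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K{\operatorname{K}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\N{\mathrm{N}}
\newcommand\M{\mathrm{M}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\m{\mathfrak{m}}
\newcommand\into{\hookrightarrow}

\begin{document}

\title[A short proof of reconstruction from the strata]
{A short proof of the reconstruction theorem\\
for the K-theory of diagonalizable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19E08; 14L30}

\begin{abstract}
Vezzosi and Vistoli proved that, for a diagonalizable group scheme acting on
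a regular separated noetherian algebraic space, the higher equivariant
K-theory ring is a fibered product of the K-theory rings of the strata on
which the dimension of the stabilizers is constant. We give a short proof, in
the original generality and with integral coefficients. It uses three times
the fact that the Euler class of a bundle without zero weights is not a
zero-divisor. The first use is the classical one, the second determines the
specialization maps and makes their compatibility a tautology, and the third
replaces the commutative algebra of the original proof.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a diagonalizable group scheme of finite type and relative
dimension $n$ over a connected separated noetherian scheme $S$, and let $X$
be a regular separated noetherian algebraic space over $S$ with an action
of~$G$.

When the stabilizers are finite, the higher equivariant K-theory ring
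$\K_*(X,G)$ splits as a product once suitable primes are inverted
(\cite{VV02}, \cite[Section~7]{VV03}). Vezzosi and Vistoli found what takes
the place of this splitting when the dimension of the stabilizers varies. Let
$X_s$ be the locus where this dimension is $s$, let $\N_s$ be its normal
bundle, and let $\N_{s,s-1}$ be the locus in $\N_s$ where the dimension is
$s-1$. The ring $\K_*(\N_{s,s-1},G)$ receives the pullback from
$\K_*(X_s,G)$, and also a specialization homomorphism $\Sp_{X,s}^{s-1}$ from
$\K_*(X_{s-1},G)$, which comes from deforming $X$ to $\N_s$.

\begin{maintheorem}[Reconstruction from the strata, \cite{VV03, VV05}]
\label{main}
Restriction to the strata identifies $\K_*(X,G)$ with the subring of\/
$\prod_{s=0}^n \K_*(X_s,G)$ formed by the sequences $(\alpha_s)$ such that
    \[
    \alpha_s|_{\N_{s,s-1}} = \Sp_{X,s}^{s-1}(\alpha_{s-1})
    \qquad\text{for } s = 1, \dots, n.
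    \]
\end{maintheorem}

In \cite{VV03} this is used to compute the equivariant K-theory of smooth
toric varieties, and to prove an integral theorem of Chang--Skjelbred type.
The proof given there has four parts.
\begin{enumerate}[\upshape (a)]
\item A self-intersection formula is proved by Thomason's method, with
Waldhausen categories of bicomplexes.
\item Specializations are constructed both for strata and for unions of
strata, and are shown to be compatible. Neeman found a gap in this part, and
it was redone in the erratum \cite{VV05}.
\item The Euler class of $\N_s$ is not a zero-divisor. So attaching $X_s$ to
the earlier strata gives a fibered product over the K-theory of $\N_s^0$, the
complement of the zero section.
\item To pass from $\N_s^0$ to $\N_{s,s-1}$, one splits $G$, writes the
K-theory of a stratum as a group ring, and shows by division of polynomials
that a certain intersection of principal ideals equals their product.
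\end{enumerate}

Khan \cite{Kha21} has since given another proof of (a), valid for derived
stacks, and noted that it offers a second way to repair (b). The method of
\cite{VV03} was carried over to higher Chow groups by Krishna \cite{Kri09},
and to the cobordism of toric varieties by Krishna and Uma \cite{KU10}. Au,
Huang and Walker \cite{AHW09} recovered the application to toric varieties
using sheaves on fans. We know of no other proof of Theorem~\ref{main}
itself.

The proof below is built on the lemma behind (c): if a torus acts trivially
on a space, the Euler class of a bundle without zero weights is not a
zero-divisor. We apply it in two further places, and this removes the work in
(b) and (d).

For (b), we apply it inside the fixed loci of the $(s-1)$-dimensional
subtori. It follows that each class on $X_{s-1}$ extends to the corresponding
stratum of the deformation space. To specialize is then to extend and
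restrict, and the only identity we need holds by definition. Specializations
for unions of strata, compatibility statements and the intermediate fibered
product of (c) play no part in the proof.

For (d), one has to show that a class which vanishes on $E_k^0$, for each
summand of a certain decomposition $\N_s = \bigoplus E_k$, is divisible by
the Euler class of $\N_s$. We apply the lemma \emph{on the space $E_k^0$
itself}. A smaller torus acts trivially there, and has no zero weights in the
other summands. Their Euler classes can therefore be cancelled, and we can
divide by one factor at a time. This takes the place of the splitting, the
K\"unneth formula and the lemma on ideals.

For (a), a deformation argument of a few lines, borrowed from \cite{Kri09},
is enough. No result of \cite{VV03} or \cite{VV05} is assumed.

\subsection*{Description of contents}
Section~\ref{sec:notation} lists the formal properties of K-theory that we
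use. Section~\ref{sec:preliminary} consists of known facts, with proofs.
Section~\ref{sec:specializations} constructs the specializations and checks
that they are those of Vezzosi and Vistoli. The theorem is proved in
Section~\ref{sec:reconstruction}.

\subsection*{Acknowledgments}
Several ideas are taken from earlier work. The induction over the strata
comes from \cite{VV03}. So do the statements of Lemma~\ref{lem:euler} and
Corollary~\ref{cor:rigid}, which go back in cohomology to Atiyah and Bott
\cite{AB83}; see also \cite{Bri98}, and \cite{HL07} for topological K-theory.
The same pattern appears in Tolman and Weitsman \cite{TW99}, where
divisibility is obtained from unique factorization. The proof of
Proposition~\ref{prop:self} is the one given for higher Chow groups in
\cite[Section~2]{Kri09}. Specializing by extension and restriction is the
device of \cite{VV05}, where it is applied to unions of strata and, for the
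purposes of a different theorem, to fixed loci. What we add is its direct use
on a single stratum (Proposition~\ref{prop:sp}), and the proof of
Proposition~\ref{prop:divide}, which we have not seen elsewhere.

\section{Notation and conventions}\label{sec:notation}

We keep $S$ and $G$ as above, and write $\widehat G$ for the group of
characters. A \emph{$G$-space} is a regular separated noetherian algebraic
space over $S$ with an action of $G$. Morphisms, subspaces and vector bundles
are understood to be equivariant, and $G$ acts trivially on $\PP^1$. If $E$
is a vector bundle, $E^0$ is the complement of its zero section.

The stabilizer of a geometric point is defined by a quotient of $\widehat G$,
so we view it as a subgroup of $G$. Subtori correspond to torsion-free
quotients. The \emph{toral part} of a stabilizer is its largest subtorus. For
any $G$-space $Y$ we denote by $Y_s$, $Y_{\le s}$ and $Y_{<s}$ the reduced
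loci where the stabilizers have dimension $s$, at most $s$, and less
than~$s$.

\subsection{Equivariant K-theory}
We abbreviate to $\K(X)$ the Quillen K-theory $\K_*(X,G)$ of the equivariant
coherent sheaves on a $G$-space $X$. By regularity it is also the K-theory of
perfect complexes on $[X/G]$, so it is a contravariant functor from
$G$-spaces to graded-commutative rings (\cite[Appendix]{VV02},
\cite[Section~3]{Kha22}). We write $a|_Y$ for the pullback of $a$ along an
evident morphism $Y \to X$.

Let $i \colon Z \into X$ be a closed embedding of $G$-spaces. We use the
following standard properties.

\begin{enumerate}[\upshape (K1)]
\item \emph{Localization} (\cite[Theorem~2.7]{Tho87}). There is a long exact
sequence
    \[
    \cdots \to \K_m(Z) \xrightarrow{i_*} \K_m(X) \to \K_m(X \setminus Z)
    \to \K_{m-1}(Z) \to \cdots,
    \]
in which the groups of negative degree are zero.

\item \emph{Homotopy invariance} (\cite[Theorem~4.1]{Tho87}). For a vector
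bundle $E$ on $X$, the pullback $\K(X) \to \K(E)$ is bijective.

\item \emph{Projection formula} (\cite[Proposition~3.7]{Kha22}). We have
$i_*i^*x = i_*(1)\,x$ for all $x \in \K(X)$.

\item \emph{Tor-independent base change} (\cite[Proposition~3.8]{Kha22}). If
$D \subseteq X$ and $Z \cap D \subseteq Z$ are regular effective Cartier
divisors, then $(i_*a)|_D$ is the pushforward of $a|_{Z \cap D}$ for all
$a \in \K(Z)$.
\end{enumerate}

\section{Preliminary results}\label{sec:preliminary}

\subsection{Euler classes and self-intersections}\label{sub:self}

The \emph{Euler class} of a vector bundle $\pi \colon E \to Z$ is
$e(E) = \sum_k (-1)^k [\Lambda^k E^\vee] \in \K_0(Z)$. It commutes with
pullback and turns direct sums into products. Let $z$ be the zero section.
The Koszul resolution gives $z_*1 = \pi^*e(E)$, so by (K3)
    \begin{equation}\label{eq:zero}
    z_*a = z_*z^*\pi^*a = \pi^*\bigl(e(E)\,a\bigr)
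    \qquad\text{for } a \in \K(Z).
    \end{equation}
By (K1) and (K2), it follows that
    \begin{equation}\label{eq:gysin}
    \ker\bigl(\K(Z) \longrightarrow \K(E^0)\bigr) = e(E)\K(Z).
    \end{equation}

Now let $i \colon Z \into X$ be a closed embedding of $G$-spaces, with normal
bundle $\N$. The \emph{deformation to the normal bundle}
(\cite[Chapter~5]{Ful98}) is the space $\M \to X \times \PP^1$ obtained by
blowing up $Z \times \{\infty\}$ and deleting the strict transform of
$X \times \{\infty\}$. Its fiber over $\infty$ is the Cartier divisor $\N$,
whose complement is $X \times \Aff^1$. Both are regular, so $\M$ is a
$G$-space. There is a closed embedding
$\iota \colon Z \times \PP^1 \into \M$, which is $i$ over $0$ and the zero
section $z$ over $\infty$.

If $\gamma$ is a class on a space over $\PP^1$, we write $\gamma(0)$ and
$\gamma(\infty)$ for its restrictions to these two fibers.

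\begin{proposition}\label{prop:self}
We have $i^*i_*a = e(\N)\,a$ for all $a \in \K(Z)$.
\end{proposition}

\begin{proof}
Set $\delta = \iota^*\iota_*(a|_{Z \times \PP^1})$. By (K4) and
\eqref{eq:zero}, we have $\delta(0) = i^*i_*a$ and
$\delta(\infty) = z^*z_*a = e(\N)\,a$. These are equal, because by (K2) the
restriction of $\delta$ to
$Z \times (\PP^1 \setminus \{1\}) \simeq Z \times \Aff^1$ is a pullback
from~$Z$.
\end{proof}

\subsection{The strata}

The next proposition is the geometry needed to state Theorem~\ref{main}.
Part~(i) is due to Thomason (\cite[Proposition~3.1]{Tho92}). We recall the
standard arguments, to make it plain that $X$ need not be of finite type
over~$S$. By a cotangent space we mean $\m/\m^2$, computed in an \'etale
chart.

\begin{proposition}\label{prop:strata}
Let $X$ be a $G$-space.
\begin{enumerate}[\upshape (i)]
\item For each subtorus $T$, the fixed locus $X^T$ is closed and regular, and
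its cotangent spaces are the weight zero parts of those of $X$. In
particular, $T$ has no zero weight in the normal bundle of $X^T$.
\item Each $X_{\le s}$ is open, and $X_s$ is the disjoint union of the
$X_{\le s}^T$ with $\dim T = s$, of which only finitely many are nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The equalizer of the action and the projection $T \times_S X \to X$ is
closed, and the coefficients of its ideal in $\mathcal{O}_X[\widehat T]$
generate the ideal $I$ of $X^T$. On each infinitesimal neighborhood of $X^T$
the action of $T$ is trivial modulo nilpotents, so it lifts to \'etale
charts. Thus, if $(A,\m)$ is the completed local ring of a chart of $X$ at a
point of $X^T$, the rings $A/\m^k$ are compatibly $\widehat T$-graded, and in
each of them $I$ is generated by the elements of nonzero weight. Choose
regular parameters of $A$ that are homogeneous modulo every $\m^k$, and let
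$J \subseteq IA$ be generated by those of nonzero weight. The associated
graded ring of $A/J$ has only the weight zero, so $J = IA$. This proves (i).

(ii) Let $V$ be an integral closed subscheme of an affine chart. The
stabilizer scheme over $V$ is closed in $G \times_S V$. It agrees with some
$D \times_S V$, with $D \subseteq G$ diagonalizable, over the generic point,
hence over a dense open subset. By noetherian induction, only finitely many
stabilizers occur. So $X \setminus X_{\le s}$ is a finite union of loci $X^T$
with $\dim T > s$. Finally, a point of $X_{\le s}$ lies in $X_s$ exactly when
it is fixed by an $s$-dimensional subtorus, and this subtorus must be the
toral part of its stabilizer.
\end{proof}

\subsection{Cancelling Euler classes}

\begin{lemma}\label{lem:euler}
Suppose that a subtorus $T$ acts trivially on a $G$-space $Y$, and has no
zero weight in a vector bundle $E$ on $Y$. Then multiplication by $e(E)$ is
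injective on $\K(Y)$.
\end{lemma}

\begin{proof}
An equivariant coherent sheaf on $Y$ is functorially the finite direct sum of
its $T$-eigensheaves. Since K-theory commutes with finite products and
filtered unions of exact categories, $\K(Y)$ is graded by $\widehat T$, and
tensoring with a bundle of weight $\chi$ raises weights by $\chi$.

By multiplicativity we may assume that $E^\vee$ has a single weight
$\chi \neq 0$. Choose a total ordering of the group $\widehat T$ with
$\chi > 0$. Then $e(E)$ is $1$ plus terms of positive weight, so for
$a \neq 0$ the classes $a$ and $e(E)\,a$ have the same lowest component.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $X$ be a $G$-space, and $i \colon X_s \into X_{\le s}$ the embedding.
Then $i^*i_*$ is injective, and the restriction
$\K(X_{\le s}) \to \K(X_{<s})$ is surjective with kernel $i_*\K(X_s)$.
\end{corollary}

\begin{proof}
The map $i^*i_*$ is multiplication by $e(\N_s)$, which is injective by
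Proposition~\ref{prop:strata} and Lemma~\ref{lem:euler}. Hence $i_*$ is
injective, and the boundary maps in (K1) vanish.
\end{proof}

\section{Specializations}\label{sec:specializations}

Fix $s \geq 1$. Let $\M$ be the deformation to the normal bundle of $X_s$ in
$X_{\le s}$, and let $W \subseteq \M$ be the stratum where the stabilizers
have dimension $s-1$. Over $\Aff^1$ it is $X_{s-1} \times \Aff^1$.

Its fiber over $\infty$ is $\N_{s,s-1}$, and this is a regular Cartier
divisor with equivariantly trivial normal bundle. Indeed, let $u$ be the
coordinate of $\PP^1$ at $\infty$. It is an invariant equation for the
regular divisor $\N_s \subseteq \M$, so at each point of $\N_{s,s-1}$ it
gives a nonzero cotangent vector of $\M$ of weight zero. By
Proposition~\ref{prop:strata} this vector remains nonzero on~$W$.

\begin{proposition}\label{prop:sp}
There is a unique map
$\Sp_{X,s}^{s-1} \colon \K(X_{s-1}) \to \K(\N_{s,s-1})$ such that
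    \begin{equation}\label{eq:sp}
    \Sp_{X,s}^{s-1}\bigl(\gamma(0)\bigr) = \gamma(\infty)
    \qquad\text{for all } \gamma \in \K(W).
    \end{equation}
It is a homomorphism of graded rings.
\end{proposition}

\begin{proof}
We must show that the ring homomorphism $\gamma \mapsto \gamma(0)$ is
surjective, and that $\gamma(0) = 0$ implies $\gamma(\infty) = 0$.

The space $W$ is the disjoint union of the $W^T$ with $\dim T = s-1$. Since
$X_{s-1}^T = (X^T)_{<s}$, Corollary~\ref{cor:rigid} applied to $X^T$ shows
that each class on $X_{s-1}^T$ extends to $X_{\le s}^T$. Pulling back along
the projection $W^T \to X_{\le s}^T$ extends it to $W^T$. This proves
surjectivity.

If $\gamma(0) = 0$, then $\gamma$ vanishes over $\Aff^1$ by (K2). By (K1) it
is the pushforward of a class $b$ on the fiber over $\infty$, and
Proposition~\ref{prop:self} gives
$\gamma(\infty) = e(\mathcal{O})\,b = (1-1)\,b = 0$.
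\end{proof}

Taking $\gamma$ to be a pullback from $X_{\le s}$ in \eqref{eq:sp}, we get
    \begin{equation}\label{eq:compatible}
    \Sp_{X,s}^{s-1}\bigl(\alpha|_{X_{s-1}}\bigr)
    = \bigl(\alpha|_{X_s}\bigr)\big|_{\N_{s,s-1}}
    \qquad\text{for all } \alpha \in \K(X_{\le s}).
    \end{equation}
This is the only property of specializations that we will use.

\begin{remark}
Our map is the one in the theorem of Vezzosi and Vistoli. The map of
\cite[Section~3]{VV03} satisfies \eqref{eq:sp} by construction, so it equals
ours, whatever choices are made in defining it.

The definition in \cite{VV05} is as follows. Let $k \colon W \into \M_{<s}$
be the closed embedding, with fibers $k_0$ and $k_\infty$. One first defines
$\sigma \colon \K(X_{<s}) \to \K\bigl((\N_s)_{<s}\bigr)$ by
$\sigma(\Gamma(0)) = \Gamma(\infty)$ for $\Gamma \in \K(\M_{<s})$. The
specialization is then the unique map $f$ with
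$k_{\infty *}f = \sigma k_{0*}$. Taking $\Gamma = k_*\gamma$ and using (K4),
we find $\sigma k_{0*}\gamma(0) = k_{\infty *}\gamma(\infty)$. So our map
solves this equation, and equals~$f$.
\end{remark}

\section{Reconstruction from the strata}\label{sec:reconstruction}

\subsection{Dividing by the Euler class}

\begin{proposition}\label{prop:divide}
A class $a \in \K(X_s)$ whose pullback to $\N_{s,s-1}$ vanishes is a multiple
of $e(\N_s)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:strata} we may work over one piece
$Z = X_{\le s}^T$ of $X_s$, with $\dim T = s$. The weights of $T$ in
$\N_s|_Z$ are nonzero; let $L_1$, \dots,~$L_r$ be the distinct lines that
they span in $\widehat T \otimes \mathbb{Q}$. Write
    \[
    \N_s|_Z = E_1 \oplus \dots \oplus E_r,
    \]
where the weights of $E_k$ lie in $L_k$, and let $T_k \subseteq T$ be the
$(s-1)$-dimensional subtorus with character group
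$\widehat T/(\widehat T \cap L_k)$. Then $T_k$ acts trivially on $E_k$, and
has no zero weight in $E_j$ for $j \neq k$. The toral part of the stabilizer
of a point of $E_k^0$ contains $T_k$ and is properly contained in $T$. Hence
$E_k^0 \subseteq \N_{s,s-1}$, and $a$ vanishes on $E_k^0$.

Suppose that $a = e(E_1) \cdots e(E_{k-1})\,b$ for some $b \in \K(Z)$, as is
trivially the case for $k = 1$. Pull this equation back to $E_k^0$. The left
side becomes zero, and the factors $e(E_1)$, \dots,~$e(E_{k-1})$ can be
cancelled, by Lemma~\ref{lem:euler} for the torus $T_k$ and the space
$E_k^0$. So $b$ vanishes on $E_k^0$, and by \eqref{eq:gysin} it is a multiple
of $e(E_k)$. By induction on $k$, the class $a$ is a multiple of
$e(E_1) \cdots e(E_r) = e(\N_s|_Z)$.
\end{proof}

\subsection{The reconstruction theorem}

Let $P_s$ be the ring of sequences $(\alpha_0, \dots, \alpha_s)$ with
$\alpha_t \in \K(X_t)$, such that
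$\alpha_t|_{\N_{t,t-1}} = \Sp_{X,t}^{t-1}(\alpha_{t-1})$ for $1 \le t \le s$.
By \eqref{eq:compatible}, restriction to the strata maps $\K(X_{\le s})$ into
$P_s$. Theorem~\ref{main} is the case $s = n$ of the following statement.

\begin{theorem}
The ring homomorphism $\K(X_{\le s}) \to P_s$ is bijective for every
$s \geq 0$.
\end{theorem}

\begin{proof}
For $s = 0$ it is the identity. Let $s \geq 1$, assume the statement for
$s-1$, and let $i \colon X_s \into X_{\le s}$ be the embedding.

A class $\alpha$ in the kernel vanishes on $X_{<s}$ by induction, so
$\alpha = i_*b$ for some $b$. Then $i^*i_*b = \alpha|_{X_s} = 0$, and $b = 0$
by Corollary~\ref{cor:rigid}.

Now take $(\alpha_0, \dots, \alpha_s) \in P_s$. By induction and
Corollary~\ref{cor:rigid}, there is a class $\beta \in \K(X_{\le s})$ with
$\beta|_{X_t} = \alpha_t$ for all $t < s$. By \eqref{eq:compatible}, the
classes $i^*\beta$ and $\alpha_s$ have the same pullback to $\N_{s,s-1}$,
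namely $\Sp_{X,s}^{s-1}(\alpha_{s-1})$. So Propositions \ref{prop:divide}
and~\ref{prop:self} give
    \[
    \alpha_s - i^*\beta = e(\N_s)\,b = i^*i_*b
    \]
for some $b \in \K(X_s)$. Since $i_*b$ vanishes on $X_{<s}$, the class
$\beta + i_*b$ maps to $(\alpha_0, \dots, \alpha_s)$.
\end{proof}

\begin{thebibliography}{AHW09}

\bibitem[AB83]{AB83} M.\,F. Atiyah, R. Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308}
(1983), 523--615.

\bibitem[AHW09]{AHW09} S. Au, M. Huang, M.\,E. Walker, \emph{The equivariant
K-theory of toric varieties}, J. Pure Appl. Algebra \textbf{213} (2009),
840--845; arXiv:0809.3378.

\bibitem[Bri98]{Bri98} M. Brion, \emph{Equivariant cohomology and equivariant
intersection theory}, in \emph{Representation theories and algebraic geometry
(Montreal, 1997)}, Kluwer, Dordrecht (1998), 1--37.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition,
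Springer, Berlin (1998).

\bibitem[HL07]{HL07} M. Harada, G.\,D. Landweber, \emph{Surjectivity for
Hamiltonian $G$-spaces in K-theory}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 6001--6025; arXiv:math/0503609.

\bibitem[Kha21]{Kha21} A.\,A. Khan, \emph{Virtual excess intersection
theory}, Ann. K-Theory \textbf{6} (2021), 559--570; arXiv:1909.13829.

\bibitem[Kha22]{Kha22} A.\,A. Khan, \emph{K-theory and G-theory of derived
algebraic stacks}, Jpn. J. Math. \textbf{17} (2022), 1--61; arXiv:2012.07130.

\bibitem[Kri09]{Kri09} A. Krishna, \emph{Riemann--Roch for equivariant
K-theory}, preprint version, arXiv:0906.1696 (2009).

\bibitem[KU10]{KU10} A. Krishna, V. Uma, \emph{Cobordism ring of toric
varieties}, arXiv:1011.0573 (2010).

\bibitem[Tho87]{Tho87} R.\,W. Thomason, \emph{Algebraic K-theory of group
scheme actions}, in \emph{Algebraic topology and algebraic K-theory}, Ann. of
Math. Stud. \textbf{113}, Princeton University Press (1987), 539--563.

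\bibitem[Tho92]{Tho92} R.\,W. Thomason, \emph{Une formule de Lefschetz en
K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992),
447--462.

\bibitem[TW99]{TW99} S. Tolman, J. Weitsman, \emph{On the cohomology rings of
Hamiltonian $T$-spaces}, in \emph{Northern California Symplectic Geometry
Seminar}, Amer. Math. Soc. Transl. Ser.~2 \textbf{196} (1999), 251--258;
arXiv:math/9812006.

\bibitem[VV02]{VV02} G. Vezzosi, A. Vistoli, \emph{Higher algebraic K-theory
of group actions with finite stabilizers}, Duke Math. J. \textbf{113} (2002),
1--55.

\bibitem[VV03]{VV03} G. Vezzosi, A. Vistoli, \emph{Higher algebraic K-theory
for actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003),
1--44; arXiv:math/0107174.

\bibitem[VV05]{VV05} G. Vezzosi, A. Vistoli, \emph{Erratum: Higher algebraic
K-theory for actions of diagonalizable groups}, Invent. Math. \textbf{161}
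(2005), 219--224.

\end{thebibliography}

\end{document}
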